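# A short proof of the decay theorem for approximation numbers of Hankel operators on weighted Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Xia characterized prescribed decay of the approximation numbers of a Hankel operator $H_f:F^p(\varphi)\to L^q(\varphi)$ by the decreasing rearrangement $b$ of the IDA function of $f$. We give a short proof for all $0<p<\infty$ and $1\le q<\infty$. Two explicit factorizations reduce the problem to the operator $\operatorname{diag}(b(0),b(1),\dots)$. The difficult range $p<2<q$ is then handled by one trace inequality and one block decomposition. Their theorems on approximation ideals and on the Berger–Coburn phenomenon follow as corollaries.

## 1. Introduction

### 1.1. The theorem

Let $\varphi\in C^2(\mathbb C^n)$ be real-valued, with $m_0I\le \operatorname{Hess}_{\mathbb R}\varphi\le M_0I$ for positive constants $m_0,M_0$. Let $v$ be Lebesgue measure and $L^p(\varphi)=L^p(e^{-p\varphi}dv)$, and let $F^p(\varphi)$ be the subspace of entire functions. Let $K$ be the reproducing kernel of $F^2(\varphi)$, and put

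$$Pu(z)=\int K(z,w)u(w)e^{-2\varphi(w)}dv(w),\qquad \Gamma=\operatorname{span}\{K(\cdot,z):z\in\mathbb C^n\}.$$

Throughout, $0<p<\infty$, $1\le q<\infty$, and $f$ is a measurable function with $fg\in L^1(\varphi)$ for all $g\in\Gamma$. The Hankel operator $H_fg=(I-P)(fg)$, defined on $\Gamma$, is regarded as an operator from $F^p(\varphi)$ to $L^q(\varphi)$. The approximation numbers of an operator $T$ are $a_k(T)=\inf\{\|T-R\|:\operatorname{rank}R<k\}$.

The IDA function of $f$ and its decreasing rearrangement are

$$G(z)=\inf_h\Big(\frac1{v(B(z,1))}\int_{B(z,1)}|f-h|^q\,dv\Big)^{1/q},\qquad b(t)=\inf\{\lambda>0:v(G>\lambda)\le t\},$$

where $h$ runs over the holomorphic functions on $B(z,1)$.

Let $p'$ be the conjugate exponent, with $p'=\infty$ for $p\le1$. We distinguish three regimes and define $W(t)$, for $t\ge1$, in each.

**(i)** If $p\le q\le2$ or $2\le p\le q$, put $W(t)=b(t)$.

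**(ii)** If $p<2<q$, put $\tau=\min\{p',q\}$. Put $\varsigma=2$ if $p'=q$, and $\varsigma=\tau$ otherwise. Let
$$W(t)=\frac1{\sqrt t}\Big(\int_t^{t^{\tau/2}}u^{\varsigma/\tau-1}b(u)^\varsigma\,du\Big)^{1/\varsigma}.$$

**(iii)** If $p>q$, put $1/r=1/q-1/p$ and $W(t)=\big(\int_t^\infty b(u)^r\,du\big)^{1/r}$.

**Theorem 1.** *Let $\Psi:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\Psi(t)/t^\gamma$ nonincreasing for some $\gamma>0$. Assume $G\in L^\infty$ if $p\le q$, and $G\in L^r$ if $p>q$. Then $H_f$ is bounded and*
$$\sup_{k\in\mathbb N}\Psi(k)\,a_k(H_f)<\infty\iff\sup_{k\in\mathbb N}\Psi(k)\,W(k)<\infty .$$

This is the main theorem of Liu, Wang and Xia [LWX, Theorem 1.5]. For $p\le q$ they also assume that $G$ vanishes at infinity, which we do not need. In regime (ii) they write the condition as $\sqrt{k+1}\,W(k+1)=O(\sqrt k/\Psi(k))$. This is equivalent to ours, since $\Psi(k)\le\Psi(k+1)\le2^\gamma\Psi(k)$.

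### 1.2. Earlier work and what is new

Luecking [Lu] introduced the local distance to holomorphic functions for Bergman spaces. On Fock spaces, Hu and Virtanen used it to characterize boundedness and compactness [HV1] and Schatten class membership [HV2]. Fan, Wang and Zeng [FWZ] treated singular value decay in a Hilbert space setting, proving necessity for $\gamma<1$. The only proof of the general theorem that I know is the one in [LWX].

For real $t\ge0$ write
$$a(T,t)=\inf\{\|T-R\|:\operatorname{rank}R\le t\}=a_{\lfloor t\rfloor+1}(T),$$
and let
$$D=\operatorname{diag}\big(b(0),b(1),b(2),\dots\big):\ell^p\to\ell^q .$$
Constants in $\lesssim$ and $\simeq$ never depend on $f$ or $b$. Theorem 1 follows in a few lines from two propositions.

**Proposition A.** *There are $M\in\mathbb N$ and $\delta>0$, independent of $f$, with the following properties.*

*(a) If $H_f$ is bounded, then $D=\sum_{i=1}^MV_iH_fU_i$ with $\|V_i\|\|U_i\|\lesssim1$.*

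*(b) If $D$ is bounded, then $H_f=\sum_{m\ge1}Y_mDX_m$ with $\|Y_m\|\|X_m\|\lesssim \exp(-\delta m^{1/n})$.*

*(c) $b(0)\lesssim b(\delta)$.*

**Proposition B.** *Let $b:[0,\infty)\to[0,\infty)$ be any nonincreasing function for which $D$ is bounded. Then, for some $C=C(p,q)$,*
$$W(t)\lesssim a(D,t/32)\quad(t\ge1),\qquad\qquad a(D,Ct)\lesssim W(t)\quad(t\ge C).$$

The plan of comparing $H_f$ with a diagonal operator comes from [LWX]. So do the Hahn–Banach and Neumann series step, the use of local Taylor series, and the use of weighted traces and Gaussian decoupling. No result of that paper is assumed here. The simplifications are the following.

1. **No change of radius and no sampling theory.** We test $H_f$ on zero-free exponentials centred at points chosen greedily from the level sets of $G$. In the other direction, one convolution gives bounds in terms of the *infimum* of $G$ on each cube. Both directions lead directly to $b$. This removes the lower bound for $K$, the Hu–Virtanen decomposition, the Henkin estimate, the radius and sampling comparisons [LWX, Lemmas 4.1–4.4], and the transfer of integration windows under dilation.

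2. **An explicit series.** Expanding in monomials gives A(b) at once. This replaces the telescoping, rank counting and Auerbach bases of [LWX, Lemma 4.6].

3. **One argument for each diagonal bound.** A trace inequality with flattened weights gives the lower bound for all $p\le q$. In regime (ii), blocks with endpoints $u_{i+1}=2u_i^\mu$ give the upper bound both for $p'=q$ and for $p'\ne q$. These two arguments replace [LWX, Lemmas 3.4, 3.5, 3.7, 3.11]. In particular, Gluskin's theorem on widths [Gl] is no longer needed.

### 1.3. Standard facts used

Apart from elementary analysis, the proof of Theorem 1 uses three published facts.

**(F1)** [HV1, §§2.2–2.3] The space $\Gamma$ is dense in every $F^p(\varphi)$, and $P$ is a bounded projection of $L^q(\varphi)$ onto $F^q(\varphi)$ for every $1\le q<\infty$.

**(F2)** The Berndtsson–Andersson solution of the $\bar\partial$-equation ([BA]; [HV1, Lemma 2.4]). There is a bounded linear map $A_\varphi$ from $(0,1)$-forms with coefficients in $L^q(\varphi)$ to $L^q(\varphi)$ with the following property. If $g\in\Gamma$, $h\in C^2(\mathbb C^n)$ and $\bar\partial h$ is bounded, then $\bar\partial A_\varphi(g\bar\partial h)=g\bar\partial h$.

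**(F3)** Chevet's inequality [Ve, §8.7]. Let $A:X\to\ell^2_N$ and $B:\ell^2_m\to Y$ be operators between finite-dimensional real normed spaces. Let $\Xi$ be a standard Gaussian $m\times N$ matrix, and let $\xi$ denote a standard Gaussian vector of the appropriate length. Then, with an absolute constant,
$$\mathbb E\|B\Xi A\|\lesssim\|A\|\,\mathbb E\|B\xi\|+\|B\|\,\mathbb E\|A^*\xi\|.$$

## 2. Proof of Proposition A

For $z\in\mathbb C^n$ let
$$e_z(w)=\exp\Big(\varphi(z)+2\sum_{j=1}^n\partial_j\varphi(z)(w_j-z_j)\Big).$$
This entire function has no zeros, and $\log|e_z|$ is the tangent plane to $\varphi$ at $z$. By Taylor's formula,
$$e^{-M_0|w-z|^2/2}\le|e_z(w)|e^{-\varphi(w)}\le e^{-m_0|w-z|^2/2}.\tag{1}$$

For an entire function $g$, expand $g/e_z$ at $z$:
$$g(w)=e_z(w)\sum_\alpha g_\alpha(z)(w-z)^\alpha .$$
Cauchy's estimate on the unit polydisc, the submean inequality and (1) give
$$|g_\alpha(z)|^p\lesssim\int_{B(z,\sqrt n+1)}|g|^pe^{-p\varphi}\,dv,\tag{2}$$
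uniformly in $\alpha$ and $z$. Note that $g_0=ge^{-\varphi}$. Note also that $f\in L^1_{\rm loc}$, because $K(z,z)>0$ for every $z$.

### Proof of (a)

The function $fg-H_fg$ is entire for $g\in\Gamma$. The same holds for every $g\in F^p(\varphi)$, since $\Gamma$ is dense and, by (2), the map $g\mapsto fg-H_fg$ is continuous into $L^1_{\rm loc}$. In particular $f-(H_fe_z)/e_z$ is entire. So $f\in L^q_{\rm loc}$, and (1) gives
$$b(0)\le\sup G\lesssim\|H_f\|.\tag{3}$$

*Choice of points.* Let $L\ge2$ be a constant to be fixed below, and let $M\ge v(B(0,L))$ be an integer. If $b(Mj)>0$, the set $\{G>b(Mj)/2\}$ has measure greater than $Mj$, so $j$ balls of radius $L$ cannot cover it. We can therefore choose $z_0,z_1,\dots$ successively, for as long as $b(Mj)>0$, so that
$$G(z_j)>\tfrac12b(Mj),\qquad|z_i-z_j|\ge L\quad(i\ne j).$$

*The factorization.* Give $B_i=B(z_i,1)$ normalized Lebesgue measure. By Hahn–Banach there is a functional $\lambda_i$ of norm one on $L^q(B_i)$ that vanishes on holomorphic functions and has $\lambda_i(f)=G(z_i)$. Define
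$$Ux=\sum_jx_je_{z_j},\qquad Vu=\big(\lambda_i(u/e_{z_i})\big)_i .$$
Put $\theta=\min\{1,p\}$. By (1), using Hölder's inequality if $p>1$ and subadditivity if $p\le1$,
$$|Ux(w)|^pe^{-p\varphi(w)}\lesssim\sum_j|x_j|^pe^{-\theta m_0|w-z_j|^2/2}.$$
So $U:\ell^p\to F^p(\varphi)$ is bounded. The map $V:L^q(\varphi)\to\ell^q$ is bounded by (1), since the balls $B_i$ are disjoint. Both bounds are uniform in $L$.

For every holomorphic $h\in L^q(B_i)$,
$$(VH_fU)_{ij}=\lambda_i\big(fe_{z_j}/e_{z_i}\big)=\lambda_i\big((f-h)e_{z_j}/e_{z_i}\big).$$
This equals $G(z_i)$ if $i=j$. Taking the infimum over $h$ shows that its modulus is always at most $G(z_i)\sup_{B_i}|e_{z_j}/e_{z_i}|$. Hence, by (1),
$$VH_fU=\operatorname{diag}(G(z_i))\,(I+Z),\qquad Z_{ii}=0,\qquad|Z_{ij}|\lesssim e^{-|z_i-z_j|}.$$

As $L\to\infty$, the quantity $\sup_i\sum_{j\ne i}e^{-\theta|z_i-z_j|}$ tends to zero uniformly over $L$-separated sequences. By Schur's test, or by subadditivity if $p<1$, we can fix $L$ independently of $f$ so that $\|Z\|_{\ell^p\to\ell^p}\le\frac12$. The Neumann series then gives
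$$\operatorname{diag}(G(z_j))=VH_fU(I+Z)^{-1},\qquad\|(I+Z)^{-1}\|\lesssim1.$$

Finally, split $D$ into $M$ parts according to the residue of the index modulo $M$. Each nonzero entry satisfies $b(Mj+i)\le2G(z_j)$, where $0\le i<M$. So each part factors through $\operatorname{diag}(G(z_j))$, with factors of norm at most $2$. This proves (a).

### Proof of (b) and (c)

*Smoothing.* Let $\chi\in C_c^\infty(B(0,\frac12))$ be radial with integral one. Put
$$f_1=f*\chi,\qquad\vartheta=(f-f_1,\ \bar\partial f_1).$$
If $h$ is holomorphic on $B(z,1)$, the mean value property gives $f_1-h=(f-h)*\chi$ on $B(z,\frac12)$. Therefore
$$\sup_{B(z,1/2)}\big(|f_1-h|+|\nabla(f_1-h)|\big)\lesssim\|f-h\|_{L^q(B(z,1))}.\tag{4}$$

Tile $\mathbb C^n$ by congruent cubes $Q$ of diameter less than $\frac12$ and volume $1/N$, where $N\in\mathbb N$. Put $d_Q=\inf_QG$. We may apply (4) at any $z\in Q$, so
$$\|\vartheta\|_{L^q(Q)}+\sup_Q|\bar\partial f_1|\lesssim d_Q.\tag{5}$$
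Since $v(G>b(t))\le t$, we also have
$$\#\{Q:d_Q>b(t)\}\le Nt.\tag{6}$$
In particular, if $\delta<1/N$ then $d_Q\le b(\delta)$ for every $Q$.

*Multiplication by $\vartheta$.* Suppose $D$ is bounded. By (6), the cubes with $d_Q>\inf b$ can be listed in order of nonincreasing $d_Q$. Split this list into its $N$ residue classes, and put all remaining cubes into one further list. By (6) again, each of these $N+1$ lists $Q_0,Q_1,\dots$ satisfies $d_{Q_j}\le b(j)$.

Fix one list, let $\zeta_j$ be the centre of $Q_j$, and define
$$X_\alpha g=(g_\alpha(\zeta_j))_j,\qquad Y_\alpha x=\sum_j\frac{x_j}{b(j)}\,\vartheta\,e_{\zeta_j}\,(\,\cdot-\zeta_j)^\alpha\,\mathbf 1_{Q_j}.$$
Terms with $b(j)=0$ are omitted; on those cubes $\vartheta=0$ almost everywhere. By (2) and bounded overlap, $\|X_\alpha\|_{F^p(\varphi)\to\ell^p}\lesssim1$. By (1) and (5), $\|Y_\alpha\|_{\ell^q\to L^q(\varphi)}\lesssim4^{-|\alpha|}$. The expansion of $g$ says exactly that
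$$\vartheta g\,\mathbf 1_{\bigcup_jQ_j}=\sum_\alpha Y_\alpha DX_\alpha g .$$
Sum over the $N+1$ lists and number the terms in order of increasing $|\alpha|$. The $m$th term has $(N+1)(|\alpha|+1)^n\ge m$. So the operator $g\mapsto\vartheta g$ has an expansion of the form stated in (b), provided $\delta$ is small enough.

*Passing to $H_f$.* For $g\in\Gamma$ put
$$u=(f-f_1)g+A_\varphi(g\bar\partial f_1)\in L^q(\varphi).$$
The form $\bar\partial f_1$ is bounded by (5), so $fg-u$ is entire by (F2). It lies in $L^1(\varphi)+L^q(\varphi)$. By Young's inequality and (2), applied with exponent $1$ and $\alpha=0$, it lies in $F^q(\varphi)$. Thus $P$ fixes $fg-u$, which means that $H_fg=(I-P)u$. So $H_f$ is the map $g\mapsto\vartheta g$ followed by a fixed bounded operator. This proves (b).

For (c) we may assume $b(\delta)<\infty$. Run the same argument with $p=q$, with all cubes in one list, and with $b(\delta)I$ in place of $D$. It gives $\|H_f\|_{F^q(\varphi)\to L^q(\varphi)}\lesssim b(\delta)$. Now apply (3) with $p=q$. ∎

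## 3. Proof of Proposition B

### 3.1. Regime (iii)

We recall the proof of the classical formula [Pi, 11.11.4]
$$a(D,k)^r=\sum_{j\ge k}b(j)^r,\qquad k=0,1,2,\dots$$
For the upper bound, keep the first $k$ coordinates and use Hölder's inequality.

For the lower bound, let $\operatorname{rank}R\le k<N$. Consider the compact convex set of $y\in\mathbb C^N$ such that $\|y\|_\infty\le1$ and $x=(b(j)^{r/p}y_j)_{0\le j<N}$ lies in $\ker R$. An extreme point $y$ has at most $k$ coordinates with $|y_j|<1$, since otherwise it could be perturbed in those coordinates. Hence
$$\Sigma:=\sum_{j<N}b(j)^r|y_j|^q\ge\sum_{k\le j<N}b(j)^r.$$
Since $\|(D-R)x\|_q^q=\Sigma$ and $\|x\|_p^p\le\Sigma$, we get $\|D-R\|\ge\Sigma^{1/r}$. Letting $N\to\infty$ proves the formula.

Comparing sums with integrals gives $W(t)\le a(D,t)$ for $t\ge1$, and $a(D,2t)\le W(t)$ for $t\ge2$.

### 3.2. Reductions for $p\le q$

If $p\le1$, the norm of a matrix from $\ell^p$ to $\ell^q$ is the supremum of the norms of its columns. So we may assume $p\ge1$. If $q>p'$, transposition replaces $(p,q)$ by $(q',p')$ and changes neither $a(D,t)$ nor $W$. So we may assume
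$$1\le p\le q\le p'.$$
Then $\tau=q$ in regime (ii). In regime (i) we have $q\le2$, and we set $\tau=\varsigma=2$. In both regimes the function
$$c(u)=u^{\varsigma/\tau-1}b(u)^\varsigma$$
is nonincreasing.

### 3.3. The lower bound in regimes (i) and (ii)

Let $k=\lfloor t\rfloor$, $N=\lfloor t^{\tau/2}\rfloor$ and $\varepsilon>a(D,t/32)$. We flatten the first $k$ terms by setting, for $j\ge1$,
$$\bar\jmath=\max\{j,k\},\qquad\beta_j=b(\bar\jmath),\qquad w_j=\bar\jmath^{\,\varsigma/\tau-1},\qquad c_j=w_j\beta_j^\varsigma=c(\bar\jmath).$$
In both regimes, monotonicity gives $(\sqrt t\,W(t))^\varsigma\le2\sum_{j=1}^Nc_j$. So it suffices to prove
$$\sum_{j=1}^Nc_j\lesssim(\varepsilon\sqrt t)^\varsigma.\tag{7}$$

The terms with $\beta_j\le2\varepsilon$ contribute at most $(2\varepsilon)^\varsigma\sum_{j\le N}j^{\varsigma/\tau-1}\lesssim(\varepsilon\sqrt t)^\varsigma$. The other indices form an initial segment $J$ of $\{1,\dots,N\}$, which we may assume nonempty. Then $J\supset\{1,\dots,k\}$. Writing $S=\sum_Jc_j$, we get $c_j\le S/k$ for all $j$, and so $\sum_Jc_j^2\le S^2/k$.

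Since $\beta_j\le b(j)$ and $t/32\le k/16$, we can write
$$\operatorname{diag}(\beta_j)_{j\in J}=R+E,\qquad\operatorname{rank}R\le k/16,\qquad\|E\|_{\ell^p\to\ell^q}\le\varepsilon.$$
The columns of $E$ have $\ell^\tau$-norm at most $\varepsilon$, and its rows have $\ell^{p'}$-norm at most $\varepsilon$. In particular $\operatorname{Re}R_{jj}\ge\beta_j/2$.

Let $X=\operatorname{diag}(x_j)$ and $Y=\operatorname{diag}(y_j)$ have positive entries with $x_j\beta_jy_j=c_j$. The inequality $|\operatorname{tr}T|\le\sqrt{\operatorname{rank}T}\,\|T\|_{\rm HS}$ gives
$$\frac S2\le|\operatorname{tr}XRY|\le\frac{\sqrt k}4\Big(\frac S{\sqrt k}+\|XEY\|_{\rm HS}\Big).$$
Thus $S\le\sqrt k\,\|XEY\|_{\rm HS}$. So (7) follows once we choose $X$ and $Y$ with
$$\|XEY\|_{\rm HS}^2\lesssim\varepsilon^2S^{2-2/\varsigma}.$$

*If $\varsigma=\tau$,* take $x_j=\beta_j^{\tau/2-1}$ and $y_j=\beta_j^{\tau/2}$. Hölder's inequality in each column gives
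$$\|XEY\|_{\rm HS}^2=\sum_j\beta_j^\tau\sum_i\beta_i^{\tau-2}|E_{ij}|^2\le S\cdot S^{1-2/\tau}\varepsilon^2 .$$

*Otherwise* $p'=q=\tau$ and $\varsigma=2$. Take $x_j^2=y_j^2=w_j\beta_j$, and redefine $\beta_j=c_j=0$ for $j\notin J$. For $m\in\mathbb N$, monotonicity and Hölder's inequality give
$$\sum_{i\in J,\ mj\le i<2mj}w_i\beta_i\big(|E_{ij}|^2+|E_{ji}|^2\big)\le2\varepsilon^2w_{mj}\beta_{mj}(mj)^{1-2/q}\le2\varepsilon^2\beta_{mj}.$$
We also have $w_j\le m^{1-2/q}w_{mj}$, and $\sum_jc_{mj}\le S/m$ by monotonicity. Summing over $m=1,2,4,\dots$ and using Cauchy–Schwarz,
$$\|XEY\|_{\rm HS}^2\le2\varepsilon^2\sum_m\sum_jw_j\beta_j\beta_{mj}\le2\varepsilon^2\sum_mm^{\frac12-\frac1q}\sum_j\sqrt{c_jc_{mj}}\le2\varepsilon^2S\sum_mm^{-1/q}\lesssim\varepsilon^2S .$$
This proves (7).

### 3.4. The upper bound

In regime (i), truncation gives $a(D,2t)\le b(\lfloor2t\rfloor)\le b(t)$ for $t\ge1$.

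In regime (ii), put $\mu=\min\{2,p'/q\}$. Thus $\mu\ge1$, with equality exactly when $p'=q$.

**Lemma 2.** *Let $\beta\in[0,\infty)^N$ and $\Lambda=\operatorname{diag}(\beta):\ell^p_N\to\ell^q_N$. Put $\nu=N^{1/(\mu q)}$ and $\Delta=\|\beta\|_q+\nu\|\beta\|_\infty$. Then $a(\Lambda,m)\lesssim\Delta/\sqrt m$ for every real $m>0$.*

*Proof.* If $m\le\nu^2$, approximate by zero. Otherwise, rounding down, we may assume that $m$ is an integer and $\nu\le\sqrt{2m}$. We work with real scalars, since complexification at most doubles the norm of a real matrix.

Let $\Xi,\Xi'$ be independent standard Gaussian $m\times N$ matrices. We approximate $\Lambda$ by $m^{-1}\Lambda\Xi^{\mathsf T}\Xi$, which has rank at most $m$. The matrices $\Xi_\pm=(\Xi\pm\Xi')/\sqrt2$ are again independent and standard, and
$$\Xi^{\mathsf T}\Xi-\Xi'^{\mathsf T}\Xi'=\Xi_+^{\mathsf T}\Xi_-+\Xi_-^{\mathsf T}\Xi_+ .$$
Since $\mathbb E\,\Xi'^{\mathsf T}\Xi'=mI$, Jensen's inequality gives
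$$\mathbb E\|\Lambda(\Xi^{\mathsf T}\Xi-mI)\|\le2\,\mathbb E\|\Lambda\Xi^{\mathsf T}\Xi'\|.$$

We have $\|I\|_{\ell^p\to\ell^2}\le1$ and $\|\Lambda\|_{\ell^2\to\ell^q}=\|\beta\|_\infty$. Gaussian moments give $\mathbb E\|\xi\|_{p'}\le\mathbb E\|\xi\|_{\mu q}\lesssim\nu$ and $\mathbb E\|\Lambda\xi\|_q\lesssim\|\beta\|_q$ for $\xi\in\mathbb R^N$. For fixed $y\in\mathbb R^m$, the vector $\Xi^{\mathsf T}y$ is $\|y\|_2$ times a standard Gaussian vector. Apply (F3) first to $\Xi'$ and then to $\Xi^{\mathsf T}$:
$$\begin{aligned}\mathbb E\|\Lambda\Xi^{\mathsf T}\Xi'\|&\lesssim\mathbb E\|\Lambda\Xi^{\mathsf T}\xi\|_q+\nu\,\mathbb E\|\Lambda\Xi^{\mathsf T}\|_{\ell^2\to\ell^q}\\&\lesssim\sqrt m\,\|\beta\|_q+\nu\big(\|\beta\|_q+\sqrt m\,\|\beta\|_\infty\big)\lesssim\sqrt m\,\Delta .\end{aligned}$$
Dividing by $m$ proves the lemma. ∎

Let $t\ge2$ be so large that $T=t^{\tau/2}\ge4t$, and write $W=W(t)$. For $2t\le u\le T$, monotonicity of $c$ gives
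$$\big(u^{1/\tau}b(u)\big)^\varsigma=u\,c(u)\le2\int_{u/2}^uc\le2(\sqrt t\,W)^\varsigma.\tag{8}$$
In particular $b(T)\lesssim W$. If $W=0$, then $b(2t)=0$ and $\operatorname{rank}D\le2t+1$. So assume $W>0$.

Put $u_0=2t$ and $u_{i+1}=2u_i^\mu$. Cut the integers in $(2t,T]$ into blocks at the points $u_i$. Let $\Delta_i$ be the quantity of Lemma 2 for the block that starts after $u_i$. This block has at most $2u_i^\mu$ entries, each at most $b(u_i)$. So the term $\nu\|\beta\|_\infty$ in $\Delta_i$ is at most $2u_i^{1/q}b(u_i)$. We claim that
$$\sum_i\Delta_i^2\lesssim tW^2 .$$

- If $\mu=1$, then $\varsigma=2$ and $\|\beta\|_q\le\nu\|\beta\|_\infty$. So (8) gives $\Delta_i^2\lesssim\int_{u_i/2}^{u_i}c$. These intervals do not overlap and lie in $[t,T]$.
- If $\mu>1$, then $\varsigma=q$ and $\|\beta\|_q^q\le\int_t^Tb^q$. With (8) this gives $\Delta_i\lesssim\sqrt t\,W$. The number of blocks is bounded, because $t^{\mu^i}\le u_i<t^{q/2}$.

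Now approximate $D$ as follows. Keep the coordinates $j\le2t$ and discard those with $j>T$. On each nonzero block, apply Lemma 2 with $m=\Delta_i^2/W^2$. By the claim, the total rank is $\lesssim t$. The error is block diagonal, and each of its blocks has norm $\lesssim W$. Since $p\le q$, the whole error has norm $\lesssim W$. This proves Proposition B. ∎

## 4. Proof of Theorem 1

The operator $D$ is bounded. This is clear if $p\le q$. If $p>q$, then $b\in L^r(0,\infty)$, and $b(0)<\infty$ by A(c), so $\sum_jb(j)^r<\infty$. By A(b), $H_f$ is bounded.

Adding approximants shows that $a(\sum T_m,\sum t_m)\le\sum a(T_m,t_m)$ whenever $\sum\|T_m\|$ and $\sum t_m$ converge. Since $\sum1/(2m^2)<1$, Proposition A gives
$$a(D,Mt)\lesssim a(H_f,t)\lesssim\sum_{m\ge1}e^{-\delta m^{1/n}}\,a\Big(D,\frac t{2m^2}\Big),\qquad t\ge0.\tag{9}$$

Extend $\Psi$ to $[0,1]$ by the constant $\Psi(1)$. Then $\Psi(\lambda t)\le\lambda^\gamma\Psi(t)$ for all $\lambda\ge1$ and $t\ge0$. So the bound $a_k(H_f)=O(1/\Psi(k))$ is the same as $a(H_f,t)=O(1/\Psi(t))$ on $[0,\infty)$. Since $\sum m^{2\gamma}e^{-\delta m^{1/n}}<\infty$, by (9) this is equivalent to $a(D,t)=O(1/\Psi(t))$.

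By Proposition B, the last bound implies $W(k)=O(1/\Psi(k))$. Conversely, $W(k)=O(1/\Psi(k))$ gives $a(D,Ck)=O(1/\Psi(k))$ for large $k$. As $a(D,\cdot)$ is bounded and nonincreasing, it follows that $a(D,t)=O(1/\Psi(t))$ on $[0,\infty)$. ∎

## 5. Approximation ideals and the Berger–Coburn phenomenon

The proof of Theorem 1 is complete. We now deduce the other three theorems stated in the introduction of [LWX]. We do not revisit its sharpness examples or its result on Bergman spaces.

Let $0<s<\infty$ and $w\in\{s,\infty\}$. For $h\ge0$ on $(0,\infty)$ put $\|h\|_{s,w}=\|t^{1/s}h(t)\|_{L^w(dt/t)}$. Then $\|a(T,\cdot)\|_{s,w}$ equals $(\sum_ka_k(T)^s)^{1/s}$ if $w=s$, and $\sup_kk^{1/s}a_k(T)$ if $w=\infty$. These are the quasi-norms of the ideals $\mathfrak A_s$ and $\mathfrak A_{s,\infty}$. We give them the value $\infty$ if $T$ is unbounded.

Define $\rho$ by
$$\frac1\rho=\begin{cases}1/s&\text{in (i)},\\1/s+1/\tau-1/2&\text{in (ii) with }s\le2,\\2/(s\tau)&\text{in (ii) with }s\ge2,\\1/s+1/r&\text{in (iii)}.\end{cases}$$
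Put $\|h\|_{\mathcal Y}=\|h\|_{\rho,w}$, except in the *critical case*, which is regime (ii) with $s=2$. There $\rho=\tau$, and we put
$$\|h\|_{\mathcal Y}=\begin{cases}\|h\|_{\tau,\infty}+\sup_{t\ge2}\big(\int_t^{t^{\tau/2}}u^{\varsigma/\tau-1}h(u)^\varsigma du\big)^{1/\varsigma},&w=\infty,\\[3pt]\|(1+\log_+t)^{1/2}h\|_{\tau,2},&w=2,\ p'=q,\\[3pt]\|h\|_{L^\tau}+\big(\int_0^\infty(\int_t^\infty h^\tau)^{2/\tau}\frac{dt}{1+t}\big)^{1/2},&w=2,\ p'\ne q.\end{cases}$$
All these functionals are monotone, and their $\min\{1,w\}$-th powers are countably subadditive.

**Corollary 3** ([LWX, Theorems 1.9 and 1.11]). $\ \|a(H_f,\cdot)\|_{s,w}\simeq\|b\|_{\mathcal Y}$.

*Proof.* Monotonicity gives $b(t)\lesssim t^{-1/\rho}\|b\|_{\mathcal Y}$, so $b(0)\lesssim\|b\|_{\mathcal Y}$ by A(c). Also $\rho<r$ in regime (iii). Hence if either side is finite, both $D$ and $H_f$ are bounded, and we assume this.

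We have $\|h(\lambda\,\cdot)\|_{s,w}=\lambda^{-1/s}\|h\|_{s,w}$. So (9) and Proposition B give, for any fixed $t_0\ge1$,
$$\|a(H_f,\cdot)\|_{s,w}\simeq\|D\|+\|W\mathbf 1_{[t_0,\infty)}\|_{s,w}\simeq b(0)+\|W\mathbf 1_{[t_0,\infty)}\|_{s,w}.\tag{10}$$
For the last step, note that $\|D\|=b(0)$ if $p\le q$. In regime (iii), $W$ is nonincreasing and $b(0)\le\|D\|\lesssim b(0)+W(2t_0)$. Formula (10) settles regime (i).

*The other noncritical cases.* For large $t$ we have $\Phi(2t)\lesssim W(t)\lesssim\widetilde\Phi(t)$, where:

| Case | $\Phi(t)$ | $\widetilde\Phi(t)$ |
|---|---|---|
| (iii) | $t^{1/r}b(t)$ | $\sum_{l\ge0}\Phi(2^lt)$ |
| (ii), $s<2$ | $t^{1/\tau-1/2}b(t)$ | $\sum_{l\ge0}2^{l/2}\Phi(2^lt)$ |
| (ii), $s>2$ | $b(t^{\tau/2})$ | $\sum_{l\ge1}2^{-l/2}\Phi(2^{-l}t)$ |

The lower bounds follow by integrating over $[t,2t]$ in the first row, and from (8) in the other two. For the upper bounds, split the integral defining $W$ at the points $2^lt$ in the first two rows, and at the points $(2^{-l}t)^{\tau/2}$ in the third. In each row, summing a geometric series gives $\|\widetilde\Phi\|_{s,w}\lesssim\|\Phi\|_{s,w}\simeq\|b\|_{\rho,w}$. Also $\|\Phi\mathbf 1_{(0,2t_0)}\|_{s,w}\lesssim b(0)$. So (10), with $t_0$ large, gives the result.

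*The critical case.* If $w=\infty$, take $t_0=2$. The right side of (10) is $b(0)+\sup_{t\ge2}\sqrt t\,W(t)$. By (8) with $u=2t$ it dominates $\|b\|_{\tau,\infty}$, so it is comparable to $\|b\|_{\mathcal Y}$.

If $w=2$, take $t_0=1$. For $p'=q$ the result follows from Fubini's theorem:
$$\int_1^\infty W^2\,dt=\Big(1-\frac2\tau\Big)\int_1^\infty u^{2/\tau-1}b(u)^2\log u\,du .$$
For $p'\ne q$ we follow [LWX] and put $\Theta(t)=(\int_t^\infty b^\tau)^{2/\tau}$ and $y_l=t^{(\tau/2)^l}$. For $t>1$,
$$tW(t)^2\le\Theta(t)\le\sum_{l\ge0}y_lW(y_l)^2,\qquad\frac{dt}t=\Big(\frac2\tau\Big)^l\frac{dy_l}{y_l}.$$
Hence $\int_1^\infty W^2dt\simeq\int_1^\infty\Theta\,dt/t$. Since $\Theta(0)\lesssim b(0)^2+\Theta(2)$ and $\Theta$ is nonincreasing, the result follows. ∎

**Corollary 4** ([LWX, Theorem 1.12]). *If $f\in L^\infty$ and $\rho>1$, then $\|a(H_{\bar f},\cdot)\|_{s,w}\simeq\|a(H_f,\cdot)\|_{s,w}$.*

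The condition $\rho>1$ means $s>1$ in (i), $s>(\frac32-\frac1\tau)^{-1}$ in (ii), and $s>r/(r-1)$ in (iii). This is the full range of [LWX].

*Proof.* We use singular integrals, as in [HV2] and [LWX]. Suppose $\|b\|_{\mathcal Y}<\infty$, and fix $1<\rho_0<\rho<\rho_1<\infty$. Since $b$ is bounded and $O(t^{-1/\rho})$, we have $G\in L^{\rho_1}$. By (4), $|\bar\partial f_1|\lesssim G$.

The matrix $\mathcal R=(4\partial_k\partial_j\Delta^{-1})_{k,j}$, where $\Delta$ is now the Laplacian, consists of second-order Riesz transforms. It is therefore bounded on $L^{\rho_0}$ and $L^{\rho_1}$. The components of $\partial f_1-\mathcal R\bar\partial f_1$ are harmonic, so they equal their convolutions with $\lambda^{-2n}\chi(\cdot/\lambda)$. These convolutions tend to zero as $\lambda\to\infty$, because $f_1\in L^\infty$ and $\mathcal R\bar\partial f_1\in L^{\rho_1}$. Hence $\partial f_1=\mathcal R\bar\partial f_1$.

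Let $\widetilde G$ be the IDA function of $\bar f$, formed with balls of radius $\frac14$. If $h$ is holomorphic on $B(z,1)$, the submean inequality for $\partial h$ gives
$$\widetilde G(z)\lesssim\|f-h(z)\|_{L^q(B(z,1/4))}\lesssim\|f-h\|_{L^q(B(z,1))}+\int_{B(z,1/2)}|\partial h|\,dv .$$
By (4) we may replace $\partial h$ by $\partial f_1$. Thus $\widetilde G\lesssim G+\mathcal T(\bar\partial f_1)$, where $\mathcal T\omega=\mathbf 1_{B(0,1/2)}*|\mathcal R\omega|$.

Write ${}^*$ for decreasing rearrangement. Every sublinear operator $\mathcal T$ that is bounded on $L^{\rho_0}$ and $L^{\rho_1}$ satisfies Calderón's inequality [BS, Chapter 4, §4]:
$$(\mathcal T\omega)^*(t)\lesssim\int_0^\infty\min\{\lambda^{1/\rho_0},\lambda^{1/\rho_1}\}\,\omega^*(\lambda t)\,\frac{d\lambda}\lambda .$$
Therefore
$$\widetilde G^*(t)\lesssim\sum_{l\in\mathbb Z}\min\{2^{l/\rho_0},2^{l/\rho_1}\}\,b(2^lt).\tag{11}$$

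A change of variables gives $\|b(\lambda\,\cdot)\|_{\mathcal Y}\lesssim\lambda^{-1/\rho}(1+|\log\lambda|)\|b\|_{\mathcal Y}$. For the three critical functionals, in the order listed, this uses the following facts:

- the set $[\lambda t,\lambda t^{\tau/2}]\setminus[t,t^{\tau/2}]$ has $du/u$-measure at most $|\log\lambda|$;
- $\log_+(t/\lambda)\le\log_+t+|\log\lambda|$;
- $\int_0^\infty|(\lambda+t)^{-1}-(1+t)^{-1}|\,dt=|\log\lambda|$.

Summing (11) now gives $\|\widetilde G^*\|_{\mathcal Y}\lesssim\|b\|_{\mathcal Y}$. Corollary 3 also holds with balls of radius $\frac14$, because rescaling $\mathbb C^n$ preserves the class of weights. So $\|a(H_{\bar f},\cdot)\|_{s,w}\lesssim\|a(H_f,\cdot)\|_{s,w}$. Interchanging $f$ and $\bar f$ finishes the proof. ∎
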